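\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Signs of Kloosterman sums]{Signs of Kloosterman sums to moduli with a prescribed number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
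For every fixed $k\ge10$, we show that the Kloosterman sum $S(1,1;c)$ takes each sign for $\gg X(\log\log X)^{k-2}/\log X$ squarefree moduli $c\in(X,2X]$ with exactly $k$ prime factors. The earlier results, from Fouvry--Michel to Matom\"aki--Xi and Hu--Liu--Zhang, give $\gg X/\log X$ moduli with at most $k$ prime factors. Our bound is within a factor $\log\log X$ of the trivial upper bound, and it has the exact order of magnitude for moduli with no prime factor above $c^\theta$, for any fixed $\frac12<\theta<1$. The main new tool is a multilinear estimate for $S(1,1;c)$ in the factors of the modulus, proved by counting closed walks in a graph on Farey fractions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

The subject of this paper is the sign of the Kloosterman sum
\[S(m,n;c)=\sideset{}{^*}\sum_{a\bmod c}e\bigg(\frac{ma+n\overline a}{c}\bigg)\]
when $m=n=1$ and the modulus has a fixed number of prime factors. These sums are real, and Weil's bound \cite{We} gives $|S(1,1;c)|\le2^{\omega(c)}\sqrt c$ for squarefree $c$. Kuznetsov \cite{Ku} proved that they cancel when $c$ runs over all positive integers.

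Much less is known for sparse sets of moduli. Katz \cite{Ka1} conjectured that, as $p$ runs over the primes, $S(1,1;p)/\sqrt p$ equidistributes in $[-2,2]$ for the Sato--Tate measure
\[\ud\mu_{\rm ST}=\frac1{2\pi}\sqrt{4-x^2}\,\ud x.\]
He proved the vertical analogue, in which the argument varies modulo a large prime \cite{Ka2}. It is still unknown whether $S(1,1;p)$ takes both signs infinitely often.

For almost primes, Fouvry and Michel \cite{FM} established
\begin{equation}\label{eq:old}
|\{X<c\le2X:\ S(1,1;c)\gtrless0,\ \mu^2(c)=1,\ \omega(c)\le k\}|\gg\frac X{\log X}
\end{equation}
with $k=23$. Sivak-Fischler \cite{SF}, Matom\"aki \cite{Ma} and Xi \cite{Xi1} obtained $k=18$, $15$ and $10$. The number of prime factors was then lowered to $7$ by Xi \cite{Xi2}, to $6$ by Zhang and Zhong \cite{ZZ}, to $5$ by Xiao \cite{Xiao}, and to $4$ by Xiao and Li \cite{XL}. The case $k=3$ of \eqref{eq:old} was recently proved by Matom\"aki and Xi \cite{MX} and by Hu, Liu and Zhang \cite{HLZ}; see also \cite{Liu}. Drappeau and Maynard \cite{DM} reached two prime factors on the assumption that exceptional characters exist.

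The estimate \eqref{eq:old} leaves two things open. First, its right-hand side is only of the size of the number of primes, whereas there are $\asymp X(\log\log X)^{k-1}/\log X$ squarefree moduli with $k$ prime factors. Second, it does not prescribe $\omega(c)$. On the second point, Li and Zhong \cite{LZ} have shown that each sign occurs for $X^{1-o(1)}$ products of exactly three primes. We address both points. Write $P^+(c)$ for the largest prime factor of $c$.

\begin{theorem}\label{thm:1}
Let $k\ge10$ be an integer and let $\frac12<\theta<1$. There is $c_0=c_0(k,\theta)>0$ such that, for all large $X$ and either choice of sign, at least
\[c_0\frac{X(\log\log X)^{k-2}}{\log X}\]
squarefree integers $c\in(X,2X]$ satisfy
\[\omega(c)=k,\qquad P^+(c)\le c^\theta,\qquad \pm S(1,1;c)\ge c_0\sqrt c.\]
\end{theorem}

For $k=10$ this improves the main theorem of \cite{Xi1} by a factor $(\log\log X)^8$. The order of magnitude in Theorem \ref{thm:1} is best possible. Indeed, a squarefree $c\in(X,2X]$ with $\omega(c)=k$ and $P^+(c)\le c^\theta$ has two prime factors above $X^{(1-\theta)/k}$, so there are $O(X(\log\log X)^{k-2}/\log X)$ such integers in all. Thus \emph{each sign occurs for a positive proportion of them}.

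Without the condition on $P^+(c)$ one expects the exponent $k-1$, and we do not reach it. The missing moduli have $P^+(c)=c^{1-o(1)}$, and we know no useful lower bound for the local factor of $S(1,1;c)$ at such a prime. Nor does our argument lower the number $3$ in \eqref{eq:old}.

In the proofs of \eqref{eq:old}, the unwanted moduli left by the sieve are estimated in absolute value. We show that the Kloosterman sums cancel over most of them (Proposition \ref{prop:4}). The closest earlier work is \cite{LZ}. There the moduli are arranged as the edges of a graph on integer vectors, with determinants of the form $M/r$ for small primes $r\mid M$, so that the local factors at two large primes become functions of the vertices. We use this device too. Our graph differs in that it arises after Cauchy's inequality and contains almost all terms of the sum, not only those lying in special configurations of primes. We estimate it by the trace method of F\"uredi and Koml\'os \cite{FK}, with the normalization by degrees of Hsieh, Kothari and Mohanty \cite{HKM}. Long closed walks in a local arithmetic graph were used earlier by Helfgott and Radziwi\l\l\ \cite{HR}.

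\medskip
\noindent{\bf Notation.} The letter $p$, with or without subscripts, denotes a prime. We put $e(x)=e^{2\pi ix}$ and $\cL=\log X$, and $n\sim N$ means $N<n\le2N$. An integer is \emph{$z$-rough} if all its prime factors exceed $z$. The letter $A$ denotes an arbitrarily large constant. All $o(1)$ terms refer to $X\to\infty$ with the other constants fixed. We write
\[K_c(a)=\frac{S(\overline a^2,1;c)}{\sqrt c}\quad\text{if $c$ is squarefree and $(a,c)=1$},\]
and $K_c(a)=0$ otherwise. Put $K(c)=K_c(1)$. Then $K_c$ is real and even, $|K_c|\le2^{\omega(c)}$, and the Chinese remainder theorem gives, for all $b,c\ge1$,
\begin{equation}\label{eq:mult}
K_{bc}(a)=K_b(ac)K_c(ab).
\end{equation}
Finally, $\kappa=\int|x|\,\ud\mu_{\rm ST}=8/(3\pi)=0.8488\ldots$

\section{Outline of the proof}\label{sec:2}

Put $j=k-2\ge8$. We use small positive constants $\delta,\rho,\varepsilon$, chosen in this order, with $\delta<10^{-3}$, $\rho<\delta/10$ and $\varepsilon<1/40$.

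Our moduli have $j$ small prime factors and two large ones. For $1\le i\le j+1$ let $Y_i=2^{\lfloor\cL^{i\varepsilon/(j+1)}\rfloor}$, and define
\[\cA=\{p_1\cdots p_j:\ Y_i<p_i\le Y_{i+1}\},\qquad
\cR=\{p:\ X^{\frac12-\delta-\rho}<p\le X^{\frac12-\delta}\}.\]
The elements of $\cA$ are $X^{o(1)}$, the number $Y_1$ exceeds every fixed power of $\cL$, and
\[\Lambda:=\sum_{l\in\cA}\frac1l\asymp_{j,\varepsilon}(\log\log X)^j.\]
The set $\cA$ is a disjoint union of \emph{boxes} $\cB=\{p_1\cdots p_j:p_i\sim L_i\}$, where each $L_i\in[Y_i,Y_{i+1})$ is a power of $2$. For a box we write $L=L_1\cdots L_j$, so that $|\cB|\gg L\cL^{-j}$.

Fix a smooth $g\ge0$ supported in $[1,2]$ with integral $1$. We consider
\[H^\pm(X)=\sum_{l\in\cA}\sum_{r\in\cR}\sum_{m\text{ prime}}g\Big(\frac{lrm}X\Big)\big(|K(lrm)|\pm K(lrm)\big),\]
whose natural size is
\[M=\Lambda X\sum_{r\in\cR}\frac1{r\log(X/r)}\asymp\frac{\rho\Lambda X}{\cL}.\]
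To detect the primality of $m$, put
\[\lambda(m)=\sum_{\substack{d\mid m\\ d\le X^{\delta-\rho}}}\mu(d),\qquad z=X^\zeta,\qquad \zeta=\frac{\rho}{\log^2(1/\rho)}.\]
Since $\lambda(m)=1$ for the primes $m$ that occur, we have
\begin{equation}\label{eq:split}
H^\pm(X)=H_1(X)\mp H_2(X)\pm H_3(X),
\end{equation}
where
\begin{align*}
H_1(X)&=\sum_{l\in\cA}\sum_{r\in\cR}\sum_{m\text{ prime}}g\Big(\frac{lrm}X\Big)|K(lrm)|,\\
H_2(X)&=\sum_{l\in\cA}\sum_{r\in\cR}\sum_{\substack{m\ z\text{-rough}\\ m\text{ composite}}}g\Big(\frac{lrm}X\Big)\lambda(m)K(lrm),\\
H_3(X)&=\sum_{l\in\cA}\sum_{r\in\cR}\sum_{m\ z\text{-rough}}g\Big(\frac{lrm}X\Big)\lambda(m)K(lrm).
\end{align*}
In the next three statements the implied constants depend only on $k$ and $g$.

\begin{proposition}\label{prop:1}
We have $H_1(X)\ge(0.444+o(1))\kappa^jM$.
\end{proposition}

\begin{proposition}\label{prop:2}
If $\varepsilon$ is small enough in terms of $k,g,\delta,\rho$, then
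\[|H_2(X)|\le\big(\kappa\log\tfrac53+O(\delta+\delta^{-1}\rho^{\frac1{10}})+o(1)\big)\kappa^jM.\]
\end{proposition}

\begin{proposition}\label{prop:3}
We have $H_3(X)\ll(\rho+o(1))M$.
\end{proposition}

Proposition \ref{prop:1} comes from vertical equidistribution, and Proposition \ref{prop:3} from spectral theory. Proposition \ref{prop:2} rests on the following estimate, which is the heart of the paper.

\begin{proposition}\label{prop:4}
Let $j\ge8$, $0<\eta<\frac1{10}$ and $0<\varepsilon\le\eta/4$, and let $\cB$ be a box. Suppose that $1\le B,Q,R\le X$ and that $D=BQ/R$ satisfies
\begin{equation}\label{eq:ranges}
D\ge X^\eta,\qquad B\ge D^{\frac43}X^\eta,\qquad Q\ge BD^6X^\eta.
\end{equation}
Let $(c_l),(\alpha_b),(\beta_q),(\gamma_r)$ be complex sequences bounded by $1$, the last three supported on $X^\eta$-rough integers. Then
\[\sum_{l\in\cB}\sum_{b\sim B}\sum_{q\sim Q}\sum_{r\sim R}c_l\alpha_b\beta_q\gamma_rK(lbqr)\ll_{j,\eta,\varepsilon}\frac{|\cB|BQR}{\cL^{3+\eta}}.\]
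\end{proposition}

The trivial bound here is $|\cB|BQR\cL^{-3}$.

We now deduce Theorem \ref{thm:1}. We have
\[\kappa\log\tfrac53=0.4336\ldots<0.444.\]
Hence we can choose $\delta<(\theta-\frac12)/2$, then $\rho$, and then $\varepsilon$, so that \eqref{eq:split} and Propositions \ref{prop:1}--\ref{prop:3} give $H^\pm(X)\gg M$. The sum $H^\pm(X)$ has $O(M)$ nonzero terms, each of size $O(1)$. So, for a small $c_0>0$, there are $\gg M$ triples $(l,r,m)$ with $lrm\sim X$ and $\pm K(lrm)\ge c_0$. The product $c=lrm$ determines the triple, is squarefree with $k$ prime factors, and has $P^+(c)=m\le c^\theta$. Since $M\gg X(\log\log X)^{k-2}/\cL$, the theorem follows.

\section{Complete sums and equidistribution}\label{sec:3}

\subsection{Sums of products}
Let $p$ be odd. We use the following facts about the normalized Kloosterman sheaf $\mathcal Kl$ on $\mathbf G_m$ over $\mathbb F_p$ \cite[Theorem 4.1.1, Chapters 10 and 11]{Ka2}. It is lisse of rank $2$ and pure of weight $0$, with trace $-S(y,1;p)/\sqrt p$ at $y$. It is tame at $0$, and its geometric monodromy group is $SL_2$. After pullback by $y\mapsto y^2$, wild inertia at $\infty$ acts through the two Artin--Schreier characters attached to $\pm2y$. As $SL_2$ is connected, every pullback by a nonconstant map also has geometric monodromy group $SL_2$.

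The first lemma is the usual Goursat--Kolchin--Ribet argument (see \cite{FKM}, and \cite[Lemma 4.9]{MX} for four factors), with an explicit dependence on the number of factors.

\begin{lemma}\label{lm:1}
Let $F_1,\dots,F_n\in\mathbb F_p[x]$ be squarefree of degree $1$ or $2$. Suppose that no $F_i$ with $i\ge2$ has the same set of roots as $F_1$. Then, for every $h\in\mathbb F_p$,
\[\bigg|\sum_{x\in\mathbb F_p}e\Big(\frac{hx}p\Big)\prod_{i\le n}K_p(F_i(x))\bigg|\le4n2^n\sqrt p.\]
\end{lemma}

\begin{proof}
Let $\cF_i$ be the pullback of $\mathcal Kl$ by $F_i^{-2}$. It is tame at $\infty$ and has slope $1$ at the roots of $F_i$. The sheaf $\sym^2\cF_i$ is wildly ramified exactly at these roots.

The Lie algebra $\mathfrak g$ of the geometric monodromy group of $\bigoplus\cF_i$ lies in $\mathfrak{sl}_2^n$ and surjects onto each factor, so it is semisimple. Let $\mathfrak a$ be the ideal complementary to the kernel of the first projection. It is stable under the geometric fundamental group and isomorphic to $\sym^2\cF_1$. If it had a nonzero projection to a factor $i\ge2$, then $\sym^2\cF_1$ and $\sym^2\cF_i$ would be geometrically isomorphic, which their ramification forbids. So the monodromy group contains $SL_2\times1\times\dots\times1$.

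It follows that no Artin--Schreier twist of $\bigotimes\cF_i$ has geometric coinvariants. The twist we need has rank $2^n$, is lisse on the affine line with at most $2n$ points removed, and has all slopes at most $1$. By the Euler--Poincar\'e formula, $\dim H^1_c\le4n2^n$. Deligne's theorem \cite{De} finishes the proof.
\end{proof}

Define the polynomials $\sym_n$ by $\sym_n(2\cos\phi)=\sin((n+1)\phi)/\sin\phi$.

\begin{lemma}\label{lm:2}
Let $n\ge1$ and $a,a'\in\mathbb F_p^\times$ with $a^2\ne a'^2$. Then, for every $h\in\mathbb F_p$,
\[\sum_{x\in\mathbb F_p^\times}e\Big(\frac{hx}p\Big)\sym_n(K_p(ax))\,\sym_n(K_p(a'x))\ll_n\sqrt p.\]
\end{lemma}

\begin{proof}
We may assume $p>n+2$. The two symmetric powers are geometrically irreducible, self-dual, tame at $\infty$ and of bounded conductor. For $h\ne0$ their twisted product is totally wild at $\infty$, so it has no coinvariants. For $h=0$ there are coinvariants only if the two sheaves are geometrically isomorphic. Comparing wild inertia at $0$, the multisets $\{(n-2i)/a\}_{0\le i\le n}$ and $\{(n-2i)/a'\}_{0\le i\le n}$ would then agree. Summing squares gives $a^2=a'^2$, a contradiction. Now apply Deligne's theorem.
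\end{proof}

We pass to incomplete sums in the standard way. Let $f$ have period $c$, with $|\sum_{x\bmod c}f(x)e(hx/c)|\le C\sqrt c$ for all $h$. Let $\varphi$ have period $c'$, with $(c,c')=1$ and $|\varphi|\le1$. Splitting into classes modulo $c'$ and completing, we get, for any interval $I$,
\begin{equation}\label{eq:complete}
\sum_{n\in I}f(n)\varphi(n)\ll C\big(|I|c^{-\frac12}+c'c^{\frac12}\log2c\big).
\end{equation}

\subsection{Equidistribution with small prime factors}
The next lemma adapts the bilinear argument of Michel \cite{Mi} to the weight $|K_l|$.

\begin{lemma}\label{lm:3}
Fix $\eta>0$, $h\ge1$ and a continuous function $F$ on $[-2,2]^h$. Consider tuples $(l,n,b,p_1,\dots,p_h)$ with $l\in\cA$, $n\ge X^{2/5}$, $b\ge1$, and distinct primes $p_i>X^\eta$ not dividing $nb$. Put $c=lnbp_1\cdots p_h$ and give the tuple the weight
\[W=g(c/X)\,|K_l(c/l)|\,\alpha(n,b,p_1,\dots,p_h),\]
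where $\alpha\ge0$ is bounded and does not depend on $l$. If $\sum W\ll M$, then
\[\sum W\cdot F\big(K_{p_1}(c/p_1),\dots,K_{p_h}(c/p_h)\big)=\Big(\sum W\Big)\int F\,\ud\mu_{\rm ST}^{\otimes h}+o(M).\]
\end{lemma}

\begin{proof}
By polynomial approximation it suffices to bound the sum by $O(X\cL^{-A})$ when $F=\prod\sym_{n_i}(x_i)$ with some $n_i\ge1$. Let $c_1$ be the product of those $p_i$ with $n_i\ge1$, so that $X^\eta<c_1\ll X^{3/5}$. Restrict $l$ to a box and $n$ to $n\sim N$. Fix $b,p_1,\dots,p_h$, for which there are $O(X/(LN))$ choices, and separate $l$ from $n$ in $g$ by Mellin inversion. We are left with sums
\[\Sigma=\sum_{l\in\cB}\sum_{n\sim N}u_lv_n|K_l(b'n)|\Phi(ln),\qquad\Phi(x)=\prod_{p_i\mid c_1}\sym_{n_i}(K_{p_i}(a_ix)).\]
Here $u_l,v_n\ll1$, the integers $b'$ and $a_i$ are fixed, $p_i\nmid a_i$, and we set $\Phi(x)=0$ if $(x,c_1)>1$.

Apply Cauchy's inequality in $n$. For $l\ne l'$ we have $l^2\not\equiv l'^2\pmod{p_i}$, because $l+l'<p_i$. Lemma \ref{lm:2} and \eqref{eq:complete}, with $c'=ll'$, give
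\[|\Sigma|^2\ll N\big(LN+X^{o(1)}(Nc_1^{-\frac12}+c_1^{\frac12})\big)\ll(LN)^2Y_1^{-1}.\]
There are $\cL^{O(1)}$ choices of $\cB$ and $N$, so this is enough.
\end{proof}

\begin{lemma}\label{lm:4}
Uniformly for $z$-rough $b\le X^{3/5}$,
\[\sum_{l\in\cA}\sum_pg\Big(\frac{lbp}X\Big)|K_l(bp)|=(\kappa^j+o(1))\frac{\Lambda X}{b\log(X/b)}.\]
\end{lemma}

\begin{proof}
The values $K_p(a)$, $a\in\mathbb F_p^\times$, equidistribute for $\mu_{\rm ST}$ as $p\to\infty$ (\cite{Mi}; see \cite[\S3.1]{Xi1}). By \eqref{eq:mult}, the mean of $|K_l|$ over the reduced classes is therefore $\kappa^j+o(1)$, uniformly for $l\in\cA$.

All $l\in\cA$ are below $\exp(\cL^{1/3})$. By the Landau--Page theorem \cite[Chapter 20]{Da}, the prime number theorem holds uniformly in the reduced classes modulo $l$, unless $l$ is a multiple of one exceptional integer $l_*>1$. The multiples of $l_*$ contribute $O(\Lambda/Y_1)$ to $\sum1/l$ and may be estimated trivially.
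\end{proof}

We shall also use the following bound \cite[Theorem 01]{HT}. If $\psi$ is multiplicative, supported on squarefree integers, and $0\le\psi(p)\le16$, then
\begin{equation}\label{eq:HT}
\sum_{n\le x}\psi(n)\ll\frac x{\log x}\prod_{p\le x}\Big(1+\frac{\psi(p)}p\Big).
\end{equation}

\section{Proof of Proposition \ref{prop:1}: The absolute values}\label{sec:4}

Give the triple $(l,r,m)$ the weight $W=g(lrm/X)|K_l(rm)|$. By \eqref{eq:mult},
\[H_1(X)=\sum W\cdot|K_r(lm)|\,|K_m(lr)|,\]
and $\sum W=(\kappa^j+o(1))M$ by Lemma \ref{lm:4}. Apply Lemma \ref{lm:3} with $h=1$, first with $(n,p_1)=(m,r)$ and then with $(n,p_1)=(r,m)$. It shows that each of $K_r(lm)$ and $K_m(lr)$ equidistributes for $\mu_{\rm ST}$ under these weights.

Following Matom\"aki \cite{Ma}, we use the rearrangement inequality. Let $y(v)\in[0,1]$ be defined by $\mu_{\rm ST}([-2y(v),2y(v)])=v$. Under any joint law with both marginals $\mu_{\rm ST}$, the mean of $|x_1x_2|$ is at least
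\[4\int_0^1y(v)y(1-v)\,\ud v.\]
This integral is the constant $C_2\ge0.11109$ of \cite[Proposition 1 and \S4.2]{Xi1}. Applying the inequality to every weak limit of the joint laws of $(K_r(lm),K_m(lr))$ proves the proposition. \qed

\section{Proof of Proposition \ref{prop:2}: The composite cofactors}\label{sec:5}

In this section we assume Proposition \ref{prop:4}. It will dispose of all squarefree $z$-rough composite $m$, apart from a small set and the following three families.
\begin{itemize}
\item[$\cE_1$:] $m=fp_1p_2$, where $p_1,p_2>X^{\frac14-7\delta}$, and $f$ is $1$ or a prime in $(X^\delta,X^{3\delta})$.
\item[$\cE_2$:] $m=fq$, where $X^{\delta-\rho}<f<X^{\delta+2\rho}$ and $q$ is $X^{\frac15}$-rough.
\item[$\cE_3$:] $m=pq$, where $q$ is prime and $X^{\frac85\delta-\rho}<p<X^{\frac83\delta+3\rho}$.
\end{itemize}

\subsection{Grouping the prime factors}
For $h\ge2$, let $\Omega_h$ be the compact set of vectors $a=(a_0,\dots,a_h)$ with
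\[a_0+\dots+a_h=1,\qquad u:=\tfrac12-a_0\in[\delta,\delta+\rho],\qquad a_1,\dots,a_h\ge\zeta.\]
Here $a_0$ stands for the exponent of $r$, and $a_1,\dots,a_h$ for those of the prime factors of $m$. Write $a_J=\sum_{i\in J}a_i$ and
\[\lambda(a)=\sum_{\substack{J\subseteq\{1,\dots,h\}\\ a_J\le\delta-\rho}}(-1)^{|J|}.\]
Call $a$ \emph{admissible} if there are disjoint $I,J\subseteq\{0,\dots,h\}$ with
\begin{equation}\label{eq:adm}
v:=\tfrac12-a_I>0,\qquad\tfrac83v<a_J<\tfrac14-6v.
\end{equation}

\begin{lemma}\label{lm:5}
Suppose that $a\in\Omega_h$ is not admissible, that $\lambda(a)\ne0$, and that no $a_J$ equals $\frac12$. Then $\{1,\dots,h\}$ splits into sets $J_0$ and $J_1$, where $|J_1|\in\{1,2\}$ and $a_i\ge\frac14-6u$ for $i\in J_1$, in such a way that one of the following holds for $x=a_{J_0}$:
\begin{enumerate}
\item $J_0$ is empty and $|J_1|=2$;
\item $\delta-\rho<x\le u$;
\item $|J_0|=1$ and $\frac85u\le x\le\frac83u$.
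\end{enumerate}
\end{lemma}

\begin{proof}
Taking $I=\{0\}$, we see that no subsum of $a_1,\dots,a_h$ lies in $(\frac83u,\frac14-6u)$. Let $J_0=\{i\ge1:a_i\le\frac83u\}$, and let $J_1$ be the rest. The partial sums over $J_0$ cannot jump across this interval, so $x\le\frac83u$. Since $a_{J_1}=\frac12+u-x$, we have $|J_1|\in\{1,2\}$. If $J_0$ is empty we are in case (1). Otherwise $\lambda(a)\ne0$ forces $x>\delta-\rho$, and we may suppose that $x>u$.

The sets $\{0\}$ and $J_1$ have sums $\frac12-u$ and $\frac12-(x-u)$. Name them $I_1,I_2$ so that $a_{I_i}=\frac12-u_i$ with $0<u_1\le u_2$. Then $u_1+u_2=x$ and $u_1\le u\le u_2$. In the applications of \eqref{eq:adm} below, the last inequality holds because $\delta$ is small. As $(I_1,J_0)$ does not satisfy \eqref{eq:adm}, we have $x\le\frac83u_1$. This gives $x\ge\frac85u$ and $u_2\le\frac53u_1$. It remains to prove that $|J_0|=1$.

Let $J'\subseteq J_0$ and $y=a_{J'}$. If $u_1/2<y<u_1$, then the pair $(I_1\cup J',J_0\setminus J')$ has
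\[v=u_1-y<u_1/2,\qquad a_J=u_2+v>3v,\]
so $a$ is admissible. If $u_1<y<u_2$, we may replace $J'$ by its complement in $J_0$ and assume $y\ge x/2$. Then $(I_2\cup J',J_0\setminus J')$ has
\[v=u_2-y\le(u_2-u_1)/2\le u_1/3,\qquad a_J=u_1+v\ge4v,\]
so $a$ is again admissible. The values $y=u_1,u_2$ would give a subsum $\frac12$.

Hence no subsum over $J_0$ lies in $(u_1/2,u_2]$. So the entries of $J_0$ not exceeding $u_1/2$ have total at most $u_1/2<\delta-\rho$, and there is exactly one further entry, which exceeds $u_2>\delta-\rho$. If there were an entry of the first kind, then $\lambda(a)$ would vanish. Thus $|J_0|=1$.
\end{proof}

Let $E_i$ be the sum of $g(lrm/X)|\lambda(m)K(lrm)|$ over $l\in\cA$, $r\in\cR$ and $z$-rough $m\in\cE_i$.

\begin{lemma}\label{lm:6}
If $\varepsilon$ is small enough, then $|H_2(X)|\le E_1+E_2+E_3+(\delta+o(1))M$.
\end{lemma}

\begin{proof}
Write $m=p_1\cdots p_h$, where $2\le h\le1/\zeta$, and sum over ordered tuples with the factor $1/h!$. The vector $\cL^{-1}(\log r,\log p_1,\dots,\log p_h)$ lies within $o(1)$ of $\Omega_h$. Let $\mathcal H$ be the union of the hyperplanes $a_J=\frac12$ and $a_J=\delta-\rho$, and let $\Omega_h'$ be the set of points of $\Omega_h$ at distance at least $\sigma_0$ from $\mathcal H$.

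By Lemma \ref{lm:5}, each point of $\Omega_h'$ has a neighbourhood in $\mathbb R^{h+1}$ on which $\lambda$ is constant and one of three things holds: $\lambda=0$; or all corresponding $m$ lie in $\cE_1\cup\cE_2\cup\cE_3$; or \eqref{eq:adm} holds with fixed $I,J$ and a fixed positive margin. Divide $\mathbb R^{h+1}$ into cubes of side $\sigma\le\sigma_0$. By compactness we can take $\sigma$ so small that every cube whose closure meets $\Omega_h'$ lies in one of these neighbourhoods.

For large $X$, only cubes whose closure meets $\Omega_h$ occur. There are $O(\sigma_0\sigma^{-h})$ of them whose closure misses $\Omega_h'$. By the estimates of Chebyshev and Mertens, each contributes $O(\sigma^h\Lambda X/\cL)$. The constants here do not depend on $\sigma_0,\sigma,\varepsilon$. We fix $\sigma_0$ so that the total over all $h$ is at most $\delta M$.

Now take a cube on which \eqref{eq:adm} holds. Multiply together the primes indexed by $J$, those indexed by $I$, and the remaining ones. This gives three variables with bounded coefficients, which we restrict to dyadic ranges of sizes $B$, $R$ and $Q$, respectively. Restrict $l$ to a box, so that $LBQR\asymp X$. If $R=X^{\frac12-v}$ and $B=X^\beta$, then
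\[D=X^{2v+o(1)},\qquad Q=X^{\frac12+v-\beta+o(1)}.\]
Hence \eqref{eq:adm} implies \eqref{eq:ranges} with some $\eta\in(0,\zeta)$, which is the same for all the cubes and does not depend on $\varepsilon$. Take $\varepsilon\le\eta/4$, separate the variables in $g$ by Mellin inversion, and apply Proposition \ref{prop:4}. For each box there are $O(\cL^2)$ triples $(B,Q,R)$, so the cube contributes
\[\ll\cL^2\sum_{\cB}\frac{|\cB|}L\cdot\frac X{\cL^{3+\eta}}\ll\frac{\Lambda X}{\cL^{1+\eta}}=o(M).\qedhere\]
\end{proof}

\subsection{The three remaining families}
In $\cE_1$ we have $\lambda(m)=1$ and $K(lrm)\ll1$. The smaller of $p_1,p_2$ lies between $X^{\frac14-7\delta}$ and $X^{\frac14+\delta}$, and the reciprocals of these primes sum to $O(\delta)$. Also $\sum1/f\ll1$. Summing first over the larger prime, we get
\begin{equation}\label{eq:E1}
E_1\ll\delta M.
\end{equation}

In $\cE_2$ the integer $q$ has at most two prime factors, so
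\[|K(lrm)|\le8|K_l(rm)|\prod_{p\mid f}|K_p(lrm/p)|.\]
Moreover $\lambda(m)=\lambda(f)$. For each value of $\omega(f)$, apply Lemma \ref{lm:3} to the prime factors of $f$, with $n=r$ and $b=q$. Then bound $|K_l|$ by $2^j$ and sum over $q$. This gives
\[E_2\ll M\sum_f\frac{|\lambda(f)|\kappa^{\omega(f)}}f+o(M),\]
where $f$ is squarefree, $z$-rough and in $(X^{\delta-\rho},X^{\delta+2\rho})$. Since $\sum_{d\mid f}\mu(d)=0$, passing to complementary divisors shows that $|\lambda(f)|$ is at most the number of divisors of $f$ below $X^{3\rho}$. Apply \eqref{eq:HT} with $\psi(p)=0$ for $p\le z$, $\psi(p)=2\kappa$ for $z<p\le X^{3\rho}$, and $\psi(p)=\kappa$ otherwise. As $1-\kappa>\frac1{10}$, we obtain
\begin{equation}\label{eq:E2}
E_2\ll\Big(\frac\rho\delta\Big(\frac\rho\zeta\Big)^{2\kappa}\rho^{-\kappa}+o(1)\Big)M\ll(\delta^{-1}\rho^{\frac1{10}}+o(1))M.
\end{equation}

In $\cE_3$ we have $\lambda(m)=1$, and we may assume $q\ne r$. Put $c=lrpq$ and $W=g(c/X)|K_l(c/l)|$. Then
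\[E_3\le\frac12\sum W\cdot|K_p(c/p)|\big(K_q(c/q)^2+K_r(c/r)^2\big).\]
Lemma \ref{lm:4}, with $b=rp$, and Mertens' theorem give
\[\sum W=\big(\log\tfrac53+O(\delta+\rho/\delta)+o(1)\big)\kappa^jM.\]
Apply Lemma \ref{lm:3} to the primes $p,q$ with $n=r$, and to the primes $p,r$ with $n=q$. Since $\int x^2\,\ud\mu_{\rm ST}=1$, we find
\begin{equation}\label{eq:E3}
E_3\le\big(\kappa\log\tfrac53+O(\delta+\rho/\delta)+o(1)\big)\kappa^jM.
\end{equation}
Proposition \ref{prop:2} follows from Lemma \ref{lm:6} and \eqref{eq:E1}--\eqref{eq:E3}. \qed

\section{Proof of Proposition \ref{prop:3}: The sifted sum}\label{sec:6}

The spectral input is due to Fouvry and Michel \cite{FM} and Sivak-Fischler \cite{SF}. We quote it in the form of \cite[Lemma 9]{Xi1}.

\begin{lemma}\label{lm:7}
For every $A>0$ there is $A'>0$ such that
\[\sum_{q\le\sqrt X\cL^{-A'}}3^{\omega(q)}\bigg|\sum_{c\equiv0\bmod q}g\Big(\frac cX\Big)K(c)\bigg|\ll_{A,g}X\cL^{-A}.\]
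\end{lemma}

We remove the primes up to $z$ with the Brun--Hooley sieve \cite{FH}, as in \cite[\S3]{HLZ}. Let $\omega_i(m)$ count the prime factors of $m$ in $(z^{2^{-i-1}},z^{2^{-i}}]$, put $s_0=\lfloor\frac1{10}\log^2(1/\rho)\rfloor$, and define
\[\nu(m)=\prod_{i\ge0}\ \sum_{a=0}^{2(s_0+i)}(-1)^a\binom{\omega_i(m)}a.\]
This is a sum over squarefree divisors $d\le z^{4(s_0+1)}\le X^{\rho/2}$ of $m$, with coefficients bounded by $1$. Hence $\lambda(m)\nu(m)=\sum_{d\mid m}\xi_d$, where $|\xi_d|\le3^{\omega(d)}$ and $d\le X^{\delta-\rho/2}$. The products $lrd$ are at most $X^{\frac12-\frac\rho2+o(1)}$, and each arises in $O(\cL^j)$ ways. By Lemma \ref{lm:7},
\begin{equation}\label{eq:typeI}
\sum_{l\in\cA}\sum_{r\in\cR}\sum_mg\Big(\frac{lrm}X\Big)\lambda(m)\nu(m)K(lrm)\ll X\cL^{-A}.
\end{equation}

We have $\nu(m)=1$ for $z$-rough $m$, so it remains to bound the other terms. The $i$-th factor of $\nu(m)$ is $1$ if $\omega_i(m)=0$. Otherwise it equals $\binom{\omega_i(m)-1}{2(s_0+i)}$, which lies between $0$ and $4^{\omega_i(m)-s_0-i}$. Sort the integers $m$ that are not $z$-rough by the nonempty set $I=\{i:\omega_i(m)>0\}$, and apply \eqref{eq:HT} to each class. For $X^{1/3}\le x\le X$ and an absolute constant $C$, this gives
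\[\sum_{\substack{m\le x\\ m\text{ not $z$-rough}}}\mu^2(m)4^{\omega(m)}\nu(m)\ll\frac{x}{\zeta^4\log x}\sum_{I\ne\emptyset}\prod_{i\in I}\frac C{4^{s_0+i}}\ll\frac{4^{-s_0}x}{\zeta^4\log x}\ll\frac{\rho x}{\log x}.\]
Since $\lambda(m)K(lrm)\ll\mu^2(m)4^{\omega(m)}$, these $m$ contribute $O(\rho M)$ to \eqref{eq:typeI}. This proves the proposition. \qed

\section{Proof of Proposition \ref{prop:4}: The multilinear estimate}\label{sec:7}

In this section $b,q,r$ are arbitrary positive integers, \emph{rough} means $X^\eta$-rough, and implied constants may depend on $j,\eta,\varepsilon$. A rough integer up to $2X$ has $O(1)$ prime factors, and there are $O(Y/\cL)$ rough integers in $(Y,2Y]$ for $Y\ge X^\eta$. By \eqref{eq:ranges} we have $R/Q=B/D\ge X^\eta$ and $R\ge LB$. Put
\[s=\lfloor\cL^{1-2\varepsilon}\rfloor,\qquad\Delta=s^{2j},\qquad U=D^{\frac43}X^\eta,\qquad t=\Big\lceil\frac{\log U}{\log\Delta}\Big\rceil.\]
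Then $t\asymp\cL/\log\cL$. In particular $C^t=X^{o(1)}$ for every constant $C$, and $\Delta\ge2(2t)^6$ for large $X$.

\subsection{Cauchy's inequality}
Let $\Sigma$ be the sum in the proposition. We have $K(lbqr)=K_r(lbq)K_{lbq}(r)$, and the first factor depends only on $r$ and $lbq\bmod r$. As in \cite[Proposition 7.2]{FM}, we remove it by Cauchy's inequality:
\begin{equation}\label{eq:cauchy}
|\Sigma|^2\ll\frac{R^2}\cL\cS,\qquad\cS=\sum_{r\sim R}\ \sum_{a\bmod r}\bigg|\sum_{lbq\equiv a\bmod r}c_l\alpha_b\beta_qK_{lbq}(r)\bigg|^2.
\end{equation}
Here $r$ runs over all integers in its range. Opening the square gives a sum of bounded terms over the solutions of
\begin{equation}\label{eq:main}
n_1-n_2=dr,\qquad n_i=l_ib_iq_i,\qquad d\ll LD.
\end{equation}
In a nonzero term, $n_1$ and $n_2$ are squarefree and coprime to $r$. We call a contribution to $\cS$ \emph{negligible} if it is $O((LBQ)^2\cL^{-A})$.

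The terms with $(d,n_1)>1$, which include those with $d=0$, are negligible. Indeed, given $l_1,b_1,q_1,r$, there are $O(LD/Y_1)$ such $d$, and then $O(1)$ factorizations of $n_2$. This makes $O((LBQ)^2/Y_1)$ terms. In all other nonzero terms, $d,n_1,n_2$ are pairwise coprime.

We record a simple count. Fix $l_1,l_2,b_1,b_2,q_1$, and an integer $d$ coprime to $l_2b_2$. Then \eqref{eq:main} confines $q_2$ to one class modulo $d$ in an interval of length $O(R|d|/(LB))$. Summing over $d$, we obtain
\begin{equation}\label{eq:first}
|\{(q_2,r,d):\ \eqref{eq:main}\text{ holds},\ q_2\sim Q,\ r\sim R,\ (d,l_2b_2)=1\}|\ll LD\cdot\frac R{LB}=Q.
\end{equation}

For each $i\le j$, divide the primes $p\sim L_i$ into groups of size $s$, the last group possibly being smaller. Choosing one group for each $i$ defines a subset of $\cB$, which we call a \emph{block}. There are $O(|\cB|/s^j)$ blocks, each with at most $s^j$ elements. Two blocks are \emph{separated} if they have no group in common. Only $O(L^2s/Y_1)$ pairs $(l_1,l_2)$ lie in blocks that are not separated, and by \eqref{eq:first} their contribution is negligible. Therefore
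\begin{equation}\label{eq:blocks}
\cS\ll\sum_{\cB_1,\cB_2}\ \sum_{b_1,b_2}|S(\cB_1,\cB_2,b_1,b_2)|+(LBQ)^2\cL^{-A},
\end{equation}
where $\cB_1,\cB_2$ are separated blocks and $b_1,b_2\sim B$ are coprime, squarefree and rough. To define the inner sum, let $\Pi$ be the product of all primes in the $2j$ groups of $\cB_1$ and $\cB_2$, and put $N=b_1b_2\Pi$. Then
\[S=S(\cB_1,\cB_2,b_1,b_2)=\sum c_{l_1}\overline{c_{l_2}}\beta_{q_1}\overline{\beta_{q_2}}K_{n_1}(r)K_{n_2}(r),\]
the sum being over the solutions of \eqref{eq:main} with $l_i\in\cB_i$, $q_i\sim Q$, $r\sim R$ and
\begin{equation}\label{eq:coprime}
(d,l_1l_2b_1b_2)=(q_1q_2,Nr)=1.
\end{equation}
Note that $l_1l_2\mid\Pi$. Also $\log\Pi\ll s\cL^\varepsilon$, so $\Pi=X^{o(1)}$.

\subsection{A graph on primitive vectors}
Fix $\cB_1,\cB_2,b_1,b_2$. For $\xi\in\mathbb Z^2$ we define a bipartite graph $\cG(\xi)$. Each side is a copy of the set of primitive $\bw\in\mathbb Z^2$ with $\xi\cdot\bw\sim Q$. We call $\xi\cdot\bw$ the \emph{denominator} of $\bw$. Join $\bw_1$ on the first side to $\bw_2$ on the second if there are $l_i\in\cB_i$, $\bv\in\mathbb Z^2$ and an integer $d$ coprime to $l_1l_2b_1b_2$ such that
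\begin{equation}\label{eq:edge}
l_1b_1\bw_1-l_2b_2\bw_2=d\bv,\qquad\det(\bw_1,\bw_2)=\frac{d\Pi}{l_1l_2},\qquad\xi\cdot\bv\sim R.
\end{equation}
The prime factors of $l_1l_2$ are exactly those of $\Pi$ that do not divide the determinant. So $\bw_1,\bw_2$ determine $l_1,l_2,d,\bv$, independently of $\xi$. With $q_i=\xi\cdot\bw_i$ and $r=\xi\cdot\bv$, an edge gives a solution of \eqref{eq:main}, and it satisfies
\begin{equation}\label{eq:det}
\det(\bv,\bw_i)=A_i:=\frac N{l_ib_i}\qquad(i=1,2).
\end{equation}
We give the edge the weight
\[Z=c_{l_1}\overline{c_{l_2}}K_{l_1b_1}(q_1r)K_{l_2b_2}(q_2r).\]

Consider first $\xi=(0,1)$, and regard $\bw=(a,q)$ as the fraction $a/q$. The weighted graph is invariant under integer translations of the fractions. Let $G$ be its quotient by these translations, a finite graph. Adjacent fractions differ by $O(LD\Pi/Q^2)=o(1/t)$. Hence $G$ has no multiple edges, and its closed walks of length $2t$ lift to closed walks in $\cG((0,1))$.

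\begin{lemma}\label{lm:8}
Define $\varphi_1(a/q)=\beta_qK_q(N\overline a)$ and $\varphi_2=\overline{\varphi_1}$. Then
\[S=\sum_{xy\text{ an edge of }G}\varphi_1(x)Z_{xy}\varphi_2(y),\]
where $x$ lies on the first side. If $(q,N)=1$, the degrees of the vertices of $G$ with denominator $q$ sum to $O(\Delta Q)$.
\end{lemma}

\begin{proof}
Write $\bw_i=(a_i,q_i)$ and $\bv=(c,r)$, so that \eqref{eq:det} reads $cq_i-a_ir=A_i$. If $(q_1,N)=1$, this forces $(q_1,r)=1$ and determines $a_1\bmod q_1$. Once $a_1$ is chosen, $\bv$ and $\bw_2$ are determined. So a solution of \eqref{eq:main} with $(q_1,N)=1$ comes from at most one edge of $G$. The bound for the degrees now follows from \eqref{eq:first}, and by symmetry on the second side.

Conversely, take a solution satisfying \eqref{eq:coprime}. We have $A_2q_1-A_1q_2=dr\Pi/(l_1l_2)$, so there is an integer $c$ with $cq_i\equiv A_i\pmod r$ for both $i$. Put $a_i=(cq_i-A_i)/r$. The vectors $\bw_i$ are primitive since $(q_i,A_i)=1$, and direct substitution gives \eqref{eq:edge}.

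Thus the terms of $S$ correspond bijectively to the edges with $(q_1q_2,N)=1$. The other edges have $\varphi_1(x)\varphi_2(y)=0$. Finally $l_ib_ir\equiv-N\overline{a_i}\pmod{q_i}$, so by \eqref{eq:mult}
\[K_{n_i}(r)=K_{l_ib_i}(q_ir)K_{q_i}(N\overline{a_i}).\qedhere\]
\end{proof}

To study $G$ near a vertex $a/q$, choose $h\in[0,q)$ with $ah\equiv1\pmod q$. The matrix in $SL_2(\mathbb Z)$ with first column $(a,q)$ and bottom row $(q,h)$ gives an isomorphism of weighted graphs
\begin{equation}\label{eq:iso}
\cG((q,h))\longrightarrow\cG((0,1)),\qquad\mathbf e:=(1,0)\longmapsto(a,q).
\end{equation}
Let now $q\sim Q$ and $0\le h<q$ be arbitrary. For a vertex $\bw=(\alpha,\beta)$ of $\cG((q,h))$, the quantity $\beta/(\alpha q+\beta h)$ changes along an edge by
\[\frac{q|\det(\bw_1,\bw_2)|}{q_1q_2}\ll\frac{LD\Pi}Q.\]
Also, for given $\beta$ at most one $\alpha$ has $\alpha q+\beta h\sim Q$, and then $|\alpha|\le2+|\beta|$. So there is a number
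\begin{equation}\label{eq:V}
V\ll tLD\Pi=DX^{o(1)}
\end{equation}
such that at most $V$ vertices lie within distance $2t$ of either copy of $\mathbf e$, and all of them have $|\alpha|,|\beta|\le V$. In the same way, two neighbours of $\mathbf e$ have determinant $O(LD\Pi)$.

\subsection{Removing irregular vertices}
Call a vertex of $\cG(\xi)$ \emph{regular} if its degree is at most $X^{\eta/8}$ and any two distinct neighbours $\bw,\bw'$ satisfy $(\det(\bw,\bw'),b_1b_2)=1$. This notion is preserved by \eqref{eq:iso} and descends to $G$.

\begin{lemma}\label{lm:9}
Fix $\cB_1,\cB_2$. The degrees of the irregular vertices of $G$ with denominator coprime to $N$, summed over all pairs $b_1,b_2$ in \eqref{eq:blocks}, total at most $B^2Q^2X^{-\eta/8+o(1)}$.
\end{lemma}

\begin{proof}
By symmetry we need only consider the first side. We count configurations consisting of $b_1,b_2$, a vertex with denominator coprime to $N$, and two distinct neighbours $\bw,\bw'$. We shall prove:
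\begin{enumerate}
\item there are at most $B^2Q^2X^{o(1)}$ configurations;
\item at most $B^2Q^2X^{-\eta+o(1)}$ of them have $(\det(\bw,\bw'),b_1b_2)>1$.
\end{enumerate}
The first bound deals with the vertices of degree above $X^{\eta/8}$, and the second with the other irregular vertices.

Move the vertex to $\mathbf e$ by \eqref{eq:iso}. Let the two edges have parameters $l_1,l_2,d,\bv$ and $l_1',l_2',d',\bv'$. We fix $l_1,l_2,l_1',l_2'$, for which there are $X^{o(1)}$ choices. By \eqref{eq:det} and \eqref{eq:edge}, for some integer $\alpha$,
\begin{equation}\label{eq:coords}
\bv=\Big(\alpha,-\frac{b_2\Pi}{l_1}\Big),\qquad\bw=\Big(\frac{l_1b_1-d\alpha}{l_2b_2},\frac{d\Pi}{l_1l_2}\Big),\qquad r=\alpha q-\frac{b_2\Pi}{l_1}h,
\end{equation}
and likewise for the second edge. Put
\[f=l_1\alpha-l_1'\alpha',\qquad F=l_1^2d'-l_1'^2d,\qquad\Theta=b_1F-dd'f.\]
Then $fq=l_1r-l_1'r'$, so $f\ll LR/Q$. From \eqref{eq:coords} we compute
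\begin{equation}\label{eq:Theta}
\Pi\,\Theta=l_1l_1'l_2l_2'b_2\det(\bw,\bw').
\end{equation}
Distinct primitive vectors with positive denominators are not proportional. Hence $\Theta\ne0$ and $b_2\mid\Theta$.

The quadruple $(b_1,d,d',f)$ ranges over a set of size $BD^2(R/Q)X^{o(1)}$. Given the quadruple, there are $X^{o(1)}$ choices of $b_2$, and \eqref{eq:coords} then determines $\alpha\bmod b_2$. For each $q\sim Q$, the congruence $r\equiv\alpha q\pmod{b_2}$ leaves $O(R/B)$ values of $r$. As $(q,N)=1$, the pair $(q,r)$ determines $h$, then $\alpha$, and then $\alpha'$. So each quadruple gives at most $(QR/B)X^{o(1)}$ configurations. Since $DR=BQ$, this proves (1).

For (2), it suffices to show that the quadruple lies in a subset of relative size $X^{-\eta+o(1)}$. Let $p$ divide both $b_1b_2$ and $\det(\bw,\bw')$. Then $X^\eta<p\le DX^{o(1)}$, $p\mid\Theta$ and $p\nmid dd'$. There are three cases.

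If $f=0$, we save a factor $R/Q\ge X^\eta$.

Suppose that $f\ne0$ and $p\mid b_1F$. Then $p\mid f$, so there are $O(1)$ choices of $p$ for each $f$. Either $p\mid b_1$, or $d'$ lies in a class modulo $p$ determined by $d$. Since $D\ge X^\eta$, we again save $X^{\eta-o(1)}$.

Suppose finally that $p\nmid b_1F$. Then $p\mid b_2$, and $p^2\mid\Theta$ by \eqref{eq:Theta}. For given $d,d',f,p$, this puts $b_1$ in one class modulo $p^2$. The number of possible $b_1$ is therefore
\[\ll\sum_{X^\eta<p\le DX^{o(1)}}\Big(\frac B{p^2}+1\Big)\le BX^{-\eta+o(1)}.\]
This proves (2).
\end{proof}

\subsection{Closed walks}
For a vertex $x$ of $\cG(\xi)$, put $\Gamma(x)=\Delta+\deg x$. Let $T_\xi$ be the Hermitian matrix defined by
\[T_\xi(x,y)=\overline{T_\xi(y,x)}=\frac{Z_{xy}}{\sqrt{\Gamma(x)\Gamma(y)}}\]
when $xy$ is an edge between regular vertices with $x$ on the first side, all other entries being $0$. Each row has finitely many nonzero entries. Let $T$ be the corresponding matrix for $G$.

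\begin{lemma}\label{lm:10}
We have $\tr T^{2t}\le Q^2U^{-1}X^{o(1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:iso}, the trace is the sum of $T_{(q,h)}^{2t}(\mathbf e,\mathbf e)$ over the two copies of $\mathbf e$, over $q\sim Q$, and over $0\le h<q$ with $(h,q)=1$. These diagonal entries are nonnegative for every integer $h$, so we may drop the last condition. It is enough to prove, for each $q$ and each copy of $\mathbf e$, that
\begin{equation}\label{eq:line}
\sum_{0\le h<q}T_{(q,h)}^{2t}(\mathbf e,\mathbf e)\le QU^{-1}X^{o(1)}.
\end{equation}

We first factor the weights. On any edge, $dr\equiv-l_2b_2q_2\pmod{b_1}$ and $dr\equiv l_1b_1q_1\pmod{b_2}$. So \eqref{eq:mult} gives
\begin{equation}\label{eq:Z}
Z=Z'\prod_{p\mid b_1b_2}K_p(u_pq_1q_2),\qquad Z'=c_{l_1}\overline{c_{l_2}}K_{l_1}(b_1q_1r)K_{l_2}(b_2q_2r),
\end{equation}
where the units $u_p\in\mathbb F_p^\times$ depend on $\bw_1,\bw_2$ but not on $\xi$. The factor $Z'$ is bounded and has period $\Pi$ in $h$. If $(q,b_1b_2)>1$, every edge at $\mathbf e$ has weight $0$. We may thus assume $(q,b_1b_2)=1$.

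The entry in \eqref{eq:line} involves only the vertices within distance $t+1$ of $\mathbf e$, and these lie in $[-V,V]^2$. This square contains $O(V^2)$ possible vertices and $O(V^4)$ possible edges. By \eqref{eq:edge}, each is present exactly when $h$ lies in some interval. So $[0,q)$ splits into $O(V^4)$ intervals, on each of which the relevant vertices, edges, degrees and regularity do not depend on $h$. On such an interval $I$,
\[T_{(q,h)}^{2t}(\mathbf e,\mathbf e)=\sum_\pi m(\pi)Z_\pi(h),\qquad m(\pi)=\prod_{i=0}^{2t-1}\frac1{\Gamma(x_i)}.\]
Here $\pi=(x_0,\dots,x_{2t})$ runs over the closed walks from $\mathbf e$ through regular vertices, and $Z_\pi(h)\ll X^{o(1)}$ is the product of the weights of the steps, alternately conjugated. Since $\deg x\le\Gamma(x)$, we have $\sum_\pi m(\pi)\le1$.

For $p\mid b_1b_2$, reduce the vertices of $\pi$ to points of $\mathbf P^1(\mathbb F_p)$. This gives a closed word. Consecutive letters are distinct, because the determinant in \eqref{eq:edge} is coprime to $p$. Call $\pi$ \emph{degenerate at $p$} if every unordered pair of letters that forms a step of the word does so at least twice.

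\smallskip
\noindent\emph{Degenerate walks.} Fix $p$. A degenerate word has $n+1$ distinct letters for some $n\le t$. Up to renaming the letters, the number of such words with $2t$ steps is at most
\[4^t(2t)^{6(t-n)}.\]
For $n<t$ this is the F\"uredi--Koml\'os bound \cite[Lemma 2.1.23]{AGZ}, and for $n=t$ the count is a Catalan number.

Fix such a pattern and build the walk step by step. A step to a new letter has total weight at most $\deg x/\Gamma(x)\le1$. At any other step the letter is determined by the pattern and the earlier steps. By regularity at most one neighbour reduces to that letter, so the step has weight at most $1/\Delta$. Hence
\[\sum_{\pi\text{ degenerate at }p}m(\pi)\le\sum_{n\le t}4^t(2t)^{6(t-n)}\Delta^{n-2t}\le2\cdot4^t\Delta^{-t}\le U^{-1}X^{o(1)}.\]
There are $O(1)$ primes $p\mid b_1b_2$. So the walks that are degenerate at some $p$ contribute at most $QU^{-1}X^{o(1)}$ to \eqref{eq:line}.

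\smallskip
\noindent\emph{The other walks.} Suppose that $\pi$ is degenerate at no $p\mid b_1b_2$. By \eqref{eq:Z}, a step between $(\alpha,\beta)$ and $(\alpha',\beta')$ contributes at $p$ the factor $K_p(F(h))$, where
\[F(h)=u_p(\alpha q+\beta h)(\alpha'q+\beta'h).\]
The points $(\alpha:\beta)$ and $(\alpha':\beta')$ are distinct modulo $p$, and $p\nmid q$. So $F$ is squarefree of degree $1$ or $2$ over $\mathbb F_p$, and its set of roots determines the unordered pair of points. (There is a single root exactly when one of the points is $(1:0)$.) Some pair occurs only once in the walk. Thus Lemma \ref{lm:1} applies at every $p\mid b_1b_2$, with $2t$ factors.

By the Chinese remainder theorem and \eqref{eq:complete}, with $c=b_1b_2$ and $c'=\Pi$,
\[\sum_{h\in I}Z_\pi(h)\ll X^{o(1)}\Big(\frac{|I|}B+B\Big).\]
Sum this with the weights $m(\pi)$, and then over the intervals $I$. By \eqref{eq:V} and \eqref{eq:ranges}, the total is
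\[\ll X^{o(1)}\Big(\frac QB+D^4B\Big)\le QU^{-1}X^{o(1)}.\]
This proves \eqref{eq:line}.
\end{proof}

\subsection{Conclusion}
Define $f_i=\Gamma^{1/2}\varphi_i$ on the regular vertices of the $i$-th side of $G$, and $f_i=0$ elsewhere. There are $X^{o(1)}$ pairs of blocks. So, by Lemmas \ref{lm:8} and \ref{lm:9}, we may replace $S$ in \eqref{eq:blocks} by
\[S'=\sum_{x,y}f_1(x)T(x,y)f_2(y),\]
with a negligible error. The functions $\varphi_i$ are bounded and supported on rough denominators coprime to $N$. Lemma \ref{lm:8} and regularity give
\begin{equation}\label{eq:norms}
\|f_i\|_2^2\ll\frac{\Delta Q^2}\cL,\qquad\|f_i\|_\infty^2\ll X^{\eta/8}.
\end{equation}

The matrix $T^{2t}$ is positive semidefinite, so $2|T^{2t}(x,y)|\le T^{2t}(x,x)+T^{2t}(y,y)$. Each of its rows has at most $V$ nonzero entries. By Lemma \ref{lm:10} and \eqref{eq:V},
\[\langle f_2,T^{2t}f_2\rangle\le V\|f_2\|_\infty^2\tr T^{2t}\le Q^2X^{\frac\eta8+o(1)}\frac DU\le\frac{\Delta Q^2}\cL U^{-\frac14-\frac\eta2}\]
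for large $X$. In the last step we used $D=U^{3/4}X^{-3\eta/4}$ and $U\le X$. The spectral theorem and H\"older's inequality now give
\[|S'|\le\|f_1\|_2\|Tf_2\|_2\le\|f_1\|_2\|f_2\|_2^{1-\frac1t}\langle f_2,T^{2t}f_2\rangle^{\frac1{2t}}\ll\frac{\Delta Q^2}\cL\big(U^{\frac1t}\big)^{-\frac18-\frac\eta4}.\]
Since $j\ge8$, we have $U^{1/t}=\Delta^{1-o(1)}\ge\cL^{16(1-2\varepsilon)-o(1)}$. This is where eight small prime factors are needed. As $(2+4\eta)(1-2\varepsilon)>2+2\eta$, it follows that
\[S'\ll\Delta Q^2\cL^{-3-2\eta}.\]

In \eqref{eq:blocks} there are $O(|\cB|^2/\Delta)$ pairs of blocks and $O(B^2/\cL^2)$ pairs $b_1,b_2$. Hence
\[\cS\ll|\cB|^2B^2Q^2\cL^{-5-2\eta},\]
and \eqref{eq:cauchy} gives $\Sigma\ll|\cB|BQR\cL^{-3-\eta}$. This proves Proposition \ref{prop:4} and completes the proof of Theorem \ref{thm:1}. \qed

\begin{thebibliography}{99}

\bibitem{AGZ} G.W. Anderson, A. Guionnet \& O. Zeitouni, An Introduction to Random Matrices, Cambridge University Press, 2010.

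\bibitem{Da} H. Davenport, Multiplicative Number Theory, 3rd ed., Springer, 2000.

\bibitem{De} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IHES} \textbf{52} (1980), 137--252.

\bibitem{DM} S. Drappeau \& J. Maynard, Sign changes of Kloosterman sums and exceptional characters, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 61--75.

\bibitem{FH} K. Ford \& H. Halberstam, The Brun--Hooley sieve, \emph{J. Number Theory} \textbf{81} (2000), 335--350.

\bibitem{FKM} \'E. Fouvry, E. Kowalski \& Ph. Michel, A study in sums of products, \emph{Philos. Trans. Roy. Soc. A} \textbf{373} (2015), 20140309.

\bibitem{FM} \'E. Fouvry \& Ph. Michel, Sur le changement de signe des sommes de Kloosterman, \emph{Annals of Math.} \textbf{165} (2007), 675--715.

\bibitem{FK} Z. F\"uredi \& J. Koml\'os, The eigenvalues of random symmetric matrices, \emph{Combinatorica} \textbf{1} (1981), 233--241.

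\bibitem{HT} R.R. Hall \& G. Tenenbaum, Divisors, Cambridge University Press, 1988.

\bibitem{HR} H.A. Helfgott \& M. Radziwi\l\l, Expansion, divisibility and parity, arXiv:2103.06853.

\bibitem{HKM} J.-T. Hsieh, P.K. Kothari \& S. Mohanty, A simple and sharper proof of the hypergraph Moore bound, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2023.

\bibitem{HLZ} G. Hu, J. Liu \& Y. Zhang, Signs of Kloosterman sums on squarefree moduli with at most three prime factors, arXiv:2612.24251.

\bibitem{Ka1} N.M. Katz, Sommes Exponentielles, Ast\'erisque 79, Soci\'et\'e math\'ematique de France, 1980.

\bibitem{Ka2} N.M. Katz, Gauss Sums, Kloosterman Sums, and Monodromy Groups, Annals of Mathematics Studies 116, Princeton University Press, 1988.

\bibitem{Ku} N.V. Kuznetsov, The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums, \emph{Mat. Sb.} \textbf{111} (1980), 334--383.

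\bibitem{LZ} H. Li \& M. Zhong, A weighted first moment of Kloosterman sums over products of three distinct primes, arXiv:2612.43500.

\bibitem{Liu} Liu, Sign changes of Kloosterman sums on moduli with at most three prime factors, preprint, hexagon:2611.00910.

\bibitem{Ma} K. Matom\"aki, A note on signs of Kloosterman sums, \emph{Bull. Soc. Math. France} \textbf{139} (2011), 287--295.

\bibitem{MX} K. Matom\"aki \& P. Xi, Sign changes of Kloosterman sums, arXiv:2612.24239.

\bibitem{Mi} Ph. Michel, Autour de la conjecture de Sato--Tate pour les sommes de Kloosterman. I, \emph{Invent. Math.} \textbf{121} (1995), 61--78.

\bibitem{SF} J. Sivak-Fischler, Crible asymptotique et sommes de Kloosterman, \emph{Bull. Soc. Math. France} \textbf{137} (2009), 1--62.

\bibitem{We} A. Weil, On some exponential sums, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{34} (1948), 204--207.

\bibitem{Xi1} P. Xi, Sign changes of Kloosterman sums with almost prime moduli, \emph{Monatsh. Math.} \textbf{177} (2015), 141--163; arXiv:1310.8623.

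\bibitem{Xi2} P. Xi, Sign changes of Kloosterman sums with almost prime moduli. II, \emph{Int. Math. Res. Not.} (2018), 1200--1227.

\bibitem{Xiao} Y. Xiao, Kloosterman sign changes with moduli having at most five prime factors, arXiv:2607.10862.

\bibitem{XL} Y. Xiao \& H. Li, Selberg sieve weights and sign changes of Kloosterman sums. II. Square-free moduli with at most four prime factors, arXiv:2609.24255.

\bibitem{ZZ} T. Zhang \& M. Zhong, Sign changes of Kloosterman sums with moduli having at most six prime factors, arXiv:2411.13170.

\end{thebibliography}

\end{document}
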